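# Shifting for vector spaces, and the Hilton–Milner theorem in dimension $2k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a shifting operation for families of subspaces of $\mathbb F_q^n$. It preserves intersection conditions, never decreases the size of a family, and ends at a union of Schubert cells. Intersection problems for subspaces thereby become weighted problems for shifted set systems. We deduce that all higher weights of Grassmann codes are computed by Schubert unions. We then determine, for all $q$ and all $k\ge t+2$, the largest $t$-intersecting families of $k$-subspaces of $\mathbb F_q^{2k}$ that lie in no Erdős–Ko–Rado extremal family.

## 1. Introduction

Let $V=\mathbb F_q^n$. Write $\binom ab_q$ for the Gaussian coefficient, $[m]=\binom m1_q$, and $I_m=\{1,\dots,m\}$. A family of $k$-subspaces is *$t$-intersecting* if any two members meet in dimension at least $t$. A *star* consists of all $k$-spaces containing a fixed $t$-space. A *dual star* consists of all $k$-spaces in a fixed $(2k-t)$-space. For $n\ge 2k$ the largest $t$-intersecting families are the stars and, when $n=2k$, also the dual stars [FW, T].

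### Previous results

The Hilton–Milner problem asks for the largest family contained in none of these optimal ones. For $k\ge t+2$ the candidates are
$$\mathcal H(X,M)=\{F\supseteq X:\dim(F\cap M)\ge t+1\}\cup\{F\subseteq M\},\qquad \mathcal Z(Z)=\{F:\dim(F\cap Z)\ge t+1\},$$
where $X\subset M$, $\dim X=t$, $\dim M=k+1$ and $\dim Z=t+2$.

For $n\ge2k+1$ the problem is solved. The case $t=1$ is due to Blokhuis et al. [B+] and Wang, Xu and Zhang [WXZ]. Cao, Lv, Wang and Zhou [CLWZ] treated all $t$ for $n\ge 2k+t+\min\{4,2t\}$; see also D'haeseleer [D]. After further improvements, Liu, Lv, Wang and Wen [LLWW] reached all $n\ge 2k+1$.

For $n=2k$ both stars and dual stars must be excluded. When $t=1$ this case arises in the colouring of $q$-Kneser graphs. Blokhuis, Brouwer and Szőnyi [BBS] treated $k=3$, and they and Ihringer [I] proved non-sharp bounds for larger $k$. Large maximal families with $k-t=2$ are classified in [DLRS]. To my knowledge no exact answer was known for $k-t\ge3$, even for $t=1$.

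For sets, the main tool for such problems is shifting. Feng, Shangguan, Yang and Zhang [FSYZ] note that "despite considerable effort, no satisfactory vector-space analogue of this technique has yet been developed". We develop one and use it to settle the case $n=2k$.

### New results

Let $e_1,\dots,e_n$ be a basis of $V$ and put $V_m=\langle e_1,\dots,e_m\rangle$. The Plücker vector $\omega_F\in\Lambda^kV$ of a $k$-space $F$ is the wedge product of a basis of $F$. Let $\langle\mathcal F\rangle$ be the span of the Plücker vectors of a family $\mathcal F$. For a subspace $W\subseteq\Lambda^kV$ put
$$\Omega(W)=\{F:\omega_F\in W\}.$$
For a family $\mathcal A$ of $k$-sets $A=\{a_1<\dots<a_k\}\subseteq I_n$, put $e_A=e_{a_1}\wedge\dots\wedge e_{a_k}$ and
$$\Omega(\mathcal A)=\Omega(\langle e_A:A\in\mathcal A\rangle),\qquad w(\mathcal A)=\sum_{A\in\mathcal A}q^{\sum_i(a_i-i)}.$$
The family $\mathcal A$ is *shifted* if it is closed under replacing an element of a member by a smaller non-element.

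The *type* of $F$ is the $k$-set $\{m:F\cap V_m\ne F\cap V_{m-1}\}$. Echelon forms show that exactly $q^{\sum(a_i-i)}$ spaces have type $A$; these form a Schubert cell. They also show that for shifted $\mathcal A$, the family $\Omega(\mathcal A)$ consists of the spaces whose type lies in $\mathcal A$. It is called a *Schubert union*, and its size is $w(\mathcal A)$.

**Theorem A (shifting).** *One can assign to each subspace $W$ of each $\Lambda^kV$ a shifted family $\Delta W$ of $k$-sets with the following properties.*

1. *$|\Delta W|=\dim W$ and $|\Omega(W)|\le w(\Delta W)$. In particular $|\mathcal F|\le w(\Delta\langle\mathcal F\rangle)$ for every family $\mathcal F$ of $k$-spaces.*
2. *Let $\mathcal F_i$ be families of $k_i$-spaces with $\dim(F_1\cap\dots\cap F_r)\ge t$ for all $F_i\in\mathcal F_i$. Then the families $\mathcal A_i=\Delta\langle\mathcal F_i\rangle$ satisfy $|A_1\cap\dots\cap A_r|\ge t$ for all $A_i\in\mathcal A_i$. Conversely, if any families $\mathcal A_i$ of $k_i$-sets satisfy the latter condition, then the $\Omega(\mathcal A_i)$ satisfy the former.*
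3. *The same holds for the conditions $\dim(F_1+\dots+F_r)\le c$ and $|A_1\cup\dots\cup A_r|\le c$.*

For example, the maximum size of an $r$-wise $t$-intersecting family of $k$-spaces equals the maximum of $w(\mathcal A)$ over shifted $r$-wise $t$-intersecting families of $k$-sets, for all parameters.

The $r$-th higher weight of the Grassmann code is $d_r=\binom nk_q-\max|\Omega(W)|$, where $W$ ranges over the subspaces of codimension $r$ in $\Lambda^kV$. Hansen, Johnsen and Ranestad [HJR] proposed that higher weights are computed by Schubert unions. Ghorpade, Johnsen, Patil and Pillai [GJPP] proved this for $k=2$. Part 1 of Theorem A gives it in general.

**Corollary B.** *For all $q,n,k,r$,*
$$d_r=\binom nk_q-\max\Big\{w(\mathcal A):\mathcal A\text{ shifted},\ |\mathcal A|=\binom nk-r\Big\}.$$

Now let $n=2k$. Call a $t$-intersecting family *non-canonical* if it lies in no star and no dual star. The *dual* of a family is its image under $F\mapsto F^\perp$, for any identification $V^*\cong V$. Put $s=k-t$. The sizes of $\mathcal H(X,M)$ and $\mathcal Z(Z)$ are
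$$h=\binom{k+s}{s}_q-q^{s(s+1)}\binom{k-1}{s}_q+q^{s+1}[t],\qquad z=[t+2]\binom{k+s-1}{s-1}_q-q[t+1]\binom{k+s-2}{s-2}_q .$$

**Theorem C.** *Let $q$ be any prime power, $t\ge1$ and $k\ge t+2$. Let $\mathcal F$ be a non-canonical $t$-intersecting family of $k$-subspaces of $\mathbb F_q^{2k}$.*

1. *If $k\ge2t+2$, then $|\mathcal F|\le h$. Equality holds exactly for the families $\mathcal H(X,M)$ and their duals.*
2. *If $k\le 2t+1$, then $|\mathcal F|\le z$. Equality holds exactly for the families $\mathcal Z(Z)$ and their duals and, when $(k,t)=(3,1)$, also for the families $\mathcal H(X,M)$ and their duals.*

For $t=1$ the bound is $\binom{2k-1}{k-1}_q-q^{k(k-1)}+q^k$. The range $n<2k$ is dual to $n>2k$, so Theorem C and [LLWW] together settle the Hilton–Milner problem in every dimension.

Passing to initial subspaces of the exterior algebra is a known idea [K, SW], and Woodroofe [W] treats set shifts as such limits. The new point is Lemma 1: these degenerations cannot decrease the number of $\mathbb F_q$-points of a linear section of the Grassmannian. Section 5.1 adapts the generating-set exchange of Ahlswede and Khachatrian [AK].

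### Results used

The proof of Theorem C uses three published results.

* **[FW]** If $n\ge2k$, a $t$-intersecting family of $k$-spaces has at most $\binom{n-t}{k-t}_q$ members.
* **[ST]** Let $N\ge 2s$, and let $\mathcal G,\mathcal G'$ be families of $s$-spaces of $\mathbb F_q^N$ that are *cross-intersecting*: $G\cap G'\neq0$ for all $G\in\mathcal G$, $G'\in\mathcal G'$. Then $|\mathcal G||\mathcal G'|\le\binom{N-1}{s-1}_q^2$. In the case of equality, $\mathcal G=\mathcal G'$ consists of all $s$-spaces through a point or, if $N=2s$, possibly of all $s$-spaces in a hyperplane.
* **[CLWZ, §2.2]** We have $h>z$ if $k\ge2t+2$. We have $h<z$ if $t+2\le k\le 2t+1$, except that $h=z$ for $(k,t)=(3,1)$.

We also use $q^{m-i}<[m]/[i]<q^{m-i+1}$ for $m>i\ge1$. Finally, no vector space is a union of two proper subspaces. Hence two subspaces of equal dimension have a common complement, which can be chosen to contain any given vector lying in neither.

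## 2. Proof of Theorem A

Fix a decomposition $V=H\oplus\langle p\rangle$. Give $H$ degree $0$ and $p$ degree $1$, so that
$$\Lambda^kV=\Lambda^kH\oplus(\Lambda^{k-1}H\wedge p).$$
Let $\pi_0,\pi_1$ be the two projections. For $W\subseteq\Lambda^kV$ put
$$W^+=(W\cap\ker\pi_1)\oplus\pi_1(W),\qquad W^-=\pi_0(W)\oplus(W\cap\ker\pi_0).$$
These spaces are spanned by the highest, respectively lowest, nonzero homogeneous components of the elements of $W$. Both have dimension $\dim W$.

Contraction with a volume form gives an isomorphism $*:\Lambda^kV\to\Lambda^{n-k}V^*$ taking $\omega_F$ to a multiple of $\omega_{F^\perp}$. It turns $W^-$ into $(*W)^+$ for the decomposition $V^*=p^\perp\oplus H^\perp$. Thus the two operations are dual.

Call $F\cap H$ the *trace* of $F$.

**Lemma 1.** *We have $|\Omega(W)|\le|\Omega(W^\pm)|$. Every trace of a member of $\Omega(W)$ is a trace of a member of $\Omega(W^+)$. If these two families have equal size, they have the same traces.*

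*Proof.* By duality it suffices to consider $W^+$. The two families have the same members inside $H$. For a $(k-1)$-space $S\subseteq H$ define the subspace
$$D(S)=\{u\in H:\omega_S\wedge u\in W\}\supseteq S .$$
The $k$-spaces with trace $S$ are the spaces $S+\langle p+u\rangle$ with $u\in H/S$. Such a space lies in $\Omega(W)$ exactly when
$$\omega_S\wedge p+\omega_S\wedge u\in W.$$
This condition is affine in $u$, so its solution set is empty or a coset of $D(S)$. If it is nonempty, then $\omega_S\wedge p\in W^+$, and so $S+\langle p+u\rangle\in\Omega(W^+)$ exactly when $u\in D(S)$. Thus every trace occurring in $\Omega(W)$ occurs equally often in $\Omega(W^+)$. ∎

Next we linearise the conditions in Theorem A. For a $k$-space $F$, the contractions $\iota_\varphi\omega_F$ with $\varphi\in\Lambda^{k-d}V^*$ fill $\Lambda^dF$. Therefore $\dim(F_1+\dots+F_r)\le c$ if and only if all the multilinear maps
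$$(\omega_1,\dots,\omega_r)\longmapsto\iota_{\varphi_1}\omega_1\wedge\dots\wedge\iota_{\varphi_r}\omega_r\qquad\Big(\varphi_i\in\Lambda^{k_i-d_i}V^*,\ \sum d_i=c+1\Big)$$
vanish at $(\omega_{F_1},\dots,\omega_{F_r})$. The condition $\dim\bigcap F_i\ge t$ says that $\dim\sum F_i^\perp\le n-t$, so it has the same description after applying $*$.

Fix one of these conditions. Call $(W_1,\dots,W_r)$ *admissible* if the corresponding maps vanish on $W_1\times\dots\times W_r$. This notion is invariant under $GL(V)$, and multilinearity gives:

> **(L)** If the families $\mathcal F_i$ satisfy the condition, then $(\langle\mathcal F_i\rangle)_i$ is admissible. If $(W_i)_i$ is admissible, then the families $\Omega(W_i)$ satisfy the condition.

**Lemma 2.** *If $(W_i)_i$ is admissible, then so are $(W_i^+)_i$ and $(W_i^-)_i$.*

*Proof.* Give $V^*$ the dual grading, with degrees $0$ and $-1$. It suffices to consider homogeneous $\varphi_i$. Each of our multilinear maps then adds the degrees of its arguments, up to a constant. Its value on the highest components of $\omega_1,\dots,\omega_r$ is therefore a homogeneous component of its value on $(\omega_1,\dots,\omega_r)$. That value is zero for $\omega_i\in W_i$. The same argument applies to lowest components. ∎

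For $i<j$, the usual shift $S_{ij}$ replaces $A\in\mathcal A$ by $A-j+i$ whenever $j\in A$, $i\notin A$ and $A-j+i\notin\mathcal A$.

**Lemma 3.** *Let $W=\langle e_A:A\in\mathcal A\rangle$. Put $f_j=e_i+e_j$ and $f_m=e_m$ for $m\ne j$. Take $p=f_i$ and $H=\langle f_m:m\ne i\rangle$. Then $W^+=\langle f_A:A\in S_{ij}\mathcal A\rangle$.*

*Proof.* Let $A\in\mathcal A$. We have $e_A=f_A$ unless $j\in A$ and $i\notin A$. In that case $e_A=f_A\pm f_{A-j+i}$, whose highest component is $\pm f_{A-j+i}$. If moreover $A-j+i\in\mathcal A$, then $f_A\in W$. So $W^+$ contains the stated space, and the dimensions agree. ∎

To define $\Delta W$, apply $W\mapsto W^+$ with $p=e_j$ and $H=\langle e_m:m\ne j\rangle$, successively for $j=1,\dots,n$. Step $j$ makes the space homogeneous in $e_j$ and preserves its homogeneity in the earlier basis vectors. The result is therefore spanned by monomials $e_A$.

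Now apply the shifts $S_{ij}$ to the resulting set family, in a fixed cyclic order. Each change decreases the total sum of the elements, so the process stabilises at a shifted family $\Delta W$.

Lemmas 1 and 3 give part 1. Lemmas 2 and 3 show that admissibility is preserved throughout. Parts 2 and 3 follow from (L), applied to the given families and to coordinate subspaces. This proves Theorem A and Corollary B. ∎

## 3. Families with a small cover

From now on $n=2k$ and $s=k-t\ge2$. A *cover* of a family is a subspace meeting every member in dimension at least $t$. A cover is *small* if it has dimension $t+1$. Dually, a *small dual cover* is a $(k+s-1)$-space meeting every member in dimension at least $k-1$.

Call $\mathcal H(X,M)$, $\mathcal Z(Z)$ and their duals *standard*. These families are non-canonical.

**Proposition 4.** *If a non-canonical family $\mathcal F$ has a small cover or a small dual cover, then $|\mathcal F|\le\max\{h,z\}$. Equality implies that $\mathcal F$ is standard.*

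*Proof.* By duality we may assume that $Y$ is a small cover. Put $N=\dim V/Y=2s+t-1\ge2s$. For each of the $m=[t+1]$ hyperplanes $T$ of $Y$, consider the family of $s$-spaces
$$\mathcal G_T=\{(F+Y)/Y:F\in\mathcal F,\ F\cap Y=T\}.$$
Each member of $\mathcal G_T$ arises from at most $q^s$ spaces $F$. Counting also the members of $\mathcal F$ that contain $Y$, we get
$$|\mathcal F|\le\binom N{s-1}_q+q^s\sum_T|\mathcal G_T|.\tag{1}$$

At least two $\mathcal G_T$ are nonempty, because $\mathcal F$ lies in no star. If $F\cap Y$ and $F'\cap Y$ are distinct hyperplanes of $Y$, then $Y\subseteq F+F'$ and $\dim (F+F')/Y\le 2s-1$. Hence the $\mathcal G_T$ are pairwise cross-intersecting.

Let $\sigma=\binom{N-1}{s-1}_q$, and let $\rho$ be the number of $s$-spaces of $V/Y$ meeting a given one nontrivially. The two model families give equality in (1), as follows.

* For $\mathcal H(X,M)$ with $X\subset Y\subset M$, the family $\mathcal G_X$ consists of all $s$-spaces meeting $M/Y$, and $\mathcal G_T=\{M/Y\}$ for $T\ne X$. The sum in (1) is $\rho+m-1$.
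* For $\mathcal Z(Z)$ with $Y\subset Z$, each $\mathcal G_T$ consists of all $s$-spaces through $Z/Y$. The sum is $m\sigma$.

We claim that at most $\rho-\sigma$ spaces of dimension $s$ meet both of two distinct $s$-spaces. The only shifted family of two $s$-sets is $\{I_s,\ I_{s-1}\cup\{s+1\}\}$. By Theorem A, the number in question is therefore at most the weight of the $s$-sets meeting both of these sets. The sets meeting $I_s$ have weight $\rho$. Those among them with least element $s$ that avoid $s+1$ have weight
$$q^{s^2-1}\binom{N-s-1}{s-1}_q\ge q^{(s-1)(N-s+1)}>\sigma .$$
This proves the claim.

Let $x\ge y\ge1$ be the two largest of the numbers $|\mathcal G_T|$. The sum in (1) is at most $x+(m-1)y$.

If $y=1$, the sum is at most $\rho+m-1$. In the case of equality the claim forces the $m-1$ singleton families to coincide. Equality in (1) then gives $\mathcal F=\mathcal H(X,M)$.

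If $y\ge2$, then $x\le\rho-\sigma$ by the claim, and $xy\le\sigma^2$ by [ST]. There are three cases.

* If $x\ge(m-1)\sigma$, the sum is at most $x+\sigma\le\rho$.
* If $\sigma<x<(m-1)\sigma$, it is at most $x+(m-1)\sigma^2/x<m\sigma$.
* If $x\le\sigma$, it is at most $m\sigma$.

So $|\mathcal F|=\max\{h,z\}$ is possible only in the last case, with $z\ge h$ and all $|\mathcal G_T|=\sigma$. By [ST], either $\mathcal F=\mathcal Z(Z)$, or $t=1$ and
$$\mathcal F=\{F\supseteq Y\}\cup\{F\subseteq U:F\cap Y\ne0\}$$
for a hyperplane $U\supset Y$. In the latter case $z\ge h$ forces $k=3$, and then $\mathcal F$ is a dual of $\mathcal H(X,M)$. ∎

## 4. Reduction to Schubert unions

Call a family *exceptional* if it has maximum size among non-canonical families but is not standard. Given the comparison of $h$ and $z$, Theorem C says exactly that no exceptional family exists.

An exceptional family is a maximal $t$-intersecting family. By Proposition 4 it has no small cover and no small dual cover. In this section, $W$ is *admissible* if $(W,W)$ is admissible for the condition $\dim(F_1\cap F_2)\ge t$.

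**Lemma 5.** *Let $W$ be admissible and let $\mathcal F=\Omega(W)$ be exceptional. If $\mathcal E=\Omega(W^+)$ lies in no star, then $\mathcal E$ is exceptional.*

*Proof.* By Lemma 2, $\mathcal E$ is $t$-intersecting. Suppose its members lie in a $(k+s)$-space $U$. If $U\subseteq H$, Lemma 1 gives $\mathcal F\subseteq\mathcal E$. If $U\not\subseteq H$, it shows that $U\cap H$ is a small dual cover of $\mathcal F$. Both are impossible. So $\mathcal E$ is non-canonical. Hence $|\mathcal E|=|\mathcal F|$, and the two families have the same traces.

Suppose that $\mathcal E$ is standard. It has no small cover or small dual cover inside $H$, since this would also be one for $\mathcal F$. This excludes $\mathcal Z(Z)$, for which every hyperplane of $Z$ is a cover. It also excludes the cases $X\subseteq H$ and $L\subseteq H$ below, leaving three possibilities:

* **(a)** $\mathcal E=\mathcal H(X,M)$, with $X\not\subseteq H$.
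* **(b)** $\mathcal E=\{F:\dim(F\cap L)\ge k-1\}$, with $\dim L=k+s-2$ and $L\not\subseteq H$.
* **(c)** $\mathcal E=\{F\subseteq U:\dim(F\cap L)\ge t\}\cup\{F\supseteq L\}$, with $L\subset U$, $\dim L=k-1$, $\dim U=k+s$ and $L\not\subseteq H$.

A subscript $0$ will denote intersection with $H$. Put $C=X_0$ in case (a), and $C=L_0$ otherwise.

Let $\mathcal S$ be the set of $(k-1)$-dimensional traces. For $S\in\mathcal S$, the space $D(S)$ of Lemma 1 is spanned by $S$ and the members of $\mathcal E$ between $S$ and $H$. The members of $\mathcal F$ with trace $S$ are the spaces $S+\langle p+u\rangle$ with $u$ in some coset $u_S+D(S)$.

We shall find a vector $u$ lying in all these cosets. The linear map fixing $H$ and sending $p$ to $p+u$ then carries $\mathcal E$ to $\mathcal F$. So $\mathcal F$ is standard, a contradiction.

Call $S,S'\in\mathcal S$ *adjacent* if $\dim(S\cap S')=t-1$. Members of $\mathcal F$ with adjacent traces share a vector outside $H$, so $u_S-u_{S'}\in S+S'$. We verify below that:

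* **(i)** every codimension-two subspace $K'\supseteq C$ of $H$ contains some $D(S)$;
* **(ii)** for every hyperplane $K\supseteq C$ of $H$, the graph on $\mathcal S_K=\{S:D(S)\subseteq K\}$ is connected.

The descriptions below also show that every $D(S)$ contains $C$.

Granting this, for $\xi\in(H/C)^*$ put $\phi(\xi)=\xi(u_S)$, where $S$ is any trace with $\xi(D(S))=0$. This is well defined by (i) and (ii). By (i), any two functionals can be evaluated using the same $S$, so $\phi$ is linear. Thus $\phi(\xi)=\xi(u)$ for some $u\in H$, and $u-u_S\in D(S)$ for all $S$, as required.

*Case (a).* The traces in $\mathcal S$ are the hyperplanes of $M_0$, for which $D(S)=M_0$, and the spaces $S\not\subseteq M_0$ with $X_0\subseteq S$ and $\dim(S\cap M_0)\ge t$, for which $D(S)=S$.

For (i), note that $\dim K'=2k-3\ge k$ and $\dim(K'\cap M_0)\ge k-2\ge t$. So either $K'=M_0$, or $K'$ contains a trace of the second kind.

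For (ii), first take $S,S'\in\mathcal S_K$ containing $X_0$. Neither contains $M_0\cap K$, so we can choose $v\in M_0\cap K$ outside both. Since $\dim K/X_0\ge2s$, there is an $s$-space $S''/X_0$ of $K/X_0$ through $v$ meeting both $S/X_0$ and $S'/X_0$ trivially. Then $S''\neq M_0\cap K$, so $S''\in\mathcal S_K$, and it is a common neighbour.

If instead $S\in\mathcal S_K$ does not contain $X_0$, then $S\subset M_0\subseteq K$. It is adjacent to every $S''\in\mathcal S_K$ with $X_0\subseteq S''$ and $\dim(S''\cap M_0)=t$. Such an $S''$ exists because $\dim K/M_0=k-2\ge s-1$.

*Case (b).* The traces are the $(k-1)$-spaces $S\subseteq L_0$, with $D(S)=H$, and those with $\dim(S\cap L_0)=k-2$, with $D(S)=S+L_0$. Property (i) holds because $K'\supsetneq L_0$.

Given $S,S'\in\mathcal S_K$, choose $v\in K$ outside $S+L_0$ and $S'+L_0$. The spaces $S\cap L_0$ and $S'\cap L_0$ have a common complement in $L_0$, of dimension $s-1\le k-2$. Extend it to a $(k-2)$-space $R\subseteq L_0$. Then $R+\langle v\rangle$ spans a $(k+s-1)$-space with each of $S$ and $S'$, so it is a common neighbour.

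*Case (c).* There are three kinds of traces:

1. $S=L_0+\langle v\rangle$ with $v\in H\setminus U_0$. Here $D(S)=S$.
2. $S\subseteq U_0$ with $\dim(S\cap L_0)=t-1$. Here $D(S)=S+L_0$, which can be any hyperplane of $U_0$ through $L_0$.
3. $S\subseteq U_0$ with $\dim(S\cap L_0)\ge t$. Here $D(S)=U_0$.

The space $K'$ contains either a vector outside $U_0$ or a hyperplane of $U_0$ through $L_0$. This gives (i).

Every trace of the first kind is adjacent to every trace of the second. If $K\not\supseteq U_0$, then exactly these two kinds occur in $\mathcal S_K$, so it is connected. If $K\supseteq U_0$, then $\mathcal S_K$ contains all traces in $U_0$, and it suffices to connect these. Given two of them, take a common complement in $U_0$, which has dimension $s$. Any $(k-1)$-subspace of $U_0$ containing this complement and a $(t-1)$-subspace of $L_0$ is a common neighbour. ∎

**Proposition 6.** *If an exceptional family exists, then some Schubert union is exceptional.*

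*Proof.* Let $\mathcal F$ be exceptional and put $W=\langle\mathcal F\rangle$. By (L) and maximality, $\mathcal F=\Omega(W)$.

The hypothesis of Lemma 5 holds whenever $H$ contains a member of $\mathcal F$. Indeed, a $t$-space common to $\Omega(W^+)$ would then lie in $H$, hence in every trace, hence in every member of $\mathcal F$. Dually, $\Omega(W^-)$ is exceptional whenever $p$ lies in a member of $\mathcal F$.

Choose the basis so that $V_k\in\mathcal F$. With $p=e_j$ and $H=\langle e_m:m\ne j\rangle$, apply $W\mapsto W^-$ for $j\le k$ and $W\mapsto W^+$ for $j>k$. The member $V_k$ survives every step. We obtain an exceptional family of the form $\Omega(\mathcal A)$.

Suppose that $\Omega(S_{ij}\mathcal A)$ lies in a star. Then the sets of $S_{ij}\mathcal A$ contain a common $t$-set $T$, so every $A\in\mathcal A$ has at least $t$ elements in $T\cup\{j\}$. By Theorem A(2), $\Omega(\mathcal A)$ has a cover of dimension at most $t+1$, which is impossible. By Lemmas 3 and 5, every shift therefore preserves exceptionality. Shift until the family is shifted. ∎

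## 5. No Schubert union is exceptional

Suppose that $\mathcal F=\Omega(\mathcal A)$ is exceptional, with $\mathcal A$ shifted.

Identify a $k$-set $A$ with the Young diagram $\lambda$ in the $k\times k$ square whose rows are $\lambda_i=a_{k+1-i}-(k+1-i)$. Write $\lambda'_j$ for its column lengths. The weight of $\lambda$ is $q^{|\lambda|}$, the family $\mathcal A$ is closed under taking subdiagrams, and duality transposes diagrams. For $F$ of type $\lambda$,
$$(i,j)\notin\lambda\iff\dim(F\cap V_{k-i+j})\ge k+1-i.\tag{2}$$

Let $a=\max_{\lambda\in\mathcal A}\lambda_{s+1}$ and $b=\max_{\lambda\in\mathcal A}\lambda'_{s+1}$. By (2), $V_{t+a}$ is a cover. Hence $a\ge2$, and dually $b\ge2$.

Suppose $a+b>s$. Choose positive $a'\le a$ and $b'\le b$ with $a'+b'=s+1$. Then $\mathcal A$ contains the $(s+1)\times a'$ and $b'\times(s+1)$ rectangles. These are the sets
$$I_{t-1}\cup\{t+a',\dots,k+a'\}\quad\text{and}\quad I_{t+a'-1}\cup\{k+a'+1,\dots,k+s+1\},$$
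which share only $t-1$ elements. Therefore
$$a,b\ge2,\qquad a+b\le s,\qquad s\ge4.\tag{3}$$

### 5.1. The case $t\ge s-1$

By duality assume $a\le s/2$. We construct a larger non-canonical family.

Let $\ell$ be least such that $\dim(F\cap F'\cap V_\ell)\ge t$ for all $F,F'\in\mathcal F$. Each $F\cap V_\ell$ is a cover, so it has dimension at least $t+2$. By maximality, every $k$-space containing a cover belongs to $\mathcal F$.

Put $Q=V_{\ell-1}$. In this subsection the *trace* of $F$ is $F\cap Q$. Call the traces $D,D'$ of members $F,F'$ *partners* if $\dim(D\cap D')<t$. Partners exist by the choice of $\ell$. For such a pair $\dim(D\cap D')=t-1$, and there is $y\in V_\ell\setminus Q$ with
$$F\cap V_\ell=D+\langle y\rangle,\qquad F'\cap V_\ell=D'+\langle y\rangle .$$

For each $v\in Q$ there is a linear automorphism that preserves all $V_m$, fixes $Q$ pointwise and sends $y$ to $y+v$. It preserves types, and hence preserves $\mathcal F$. Applying it to $F'$ shows that $D+\langle y\rangle$ and $D'+\langle y+v\rangle$ meet outside $Q$. So $v\in D+D'$. Thus partners satisfy $D+D'=Q$, and their dimensions $i,j$ satisfy
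$$i+j=\ell+t-2,\qquad t+1\le i,j\le k-1 .$$

Fix such a pair $i,j$. Let $\mathcal D_i$ and $\mathcal D_j$ be the sets of traces of these dimensions that have a partner. By the same automorphisms and maximality, the members of $\mathcal F$ with trace $D\in\mathcal D_i$ are exactly the $k$-spaces with trace $D$ whose image in $V/Q$ contains $V_\ell/Q$. Put
$$N=\dim V/Q=(k-i)+(k-j)+t-1.$$
These members form a proportion $1/R$ of all $k$-spaces with trace $D$, where
$$R=[N]/[k-i]>q^{N-k+i}\ge2 .$$

**The exchange.** Let $\mathcal D^+\subseteq\mathcal D_i$ be nonempty and contain no pair of partners. Form $\mathcal F'$ by adding all $k$-spaces with trace in $\mathcal D^+$ and deleting the members with trace in $\mathcal D_j\setminus\mathcal D^+$. Then $\mathcal F'$ is $t$-intersecting. It lies in no dual star, because the $k$-spaces with a given trace in $\mathcal D^+$ span $V$.

Suppose that a $t$-space $T$ lies in all members of $\mathcal F'$. Let $D\in\mathcal D_j$ and $v\in Q\setminus D$. The space $D+\langle v\rangle$ is a cover of $\mathcal F$, since $D$ spans $Q$ with each of its partners. All $k$-spaces containing it lie in $\mathcal F$, and none is deleted. Hence $T\subseteq D+\langle v\rangle$ for all such $v$. As $\dim Q/D=i-t+1\ge2$, this gives $T\subseteq D$. Then $T$ lies in all members of $\mathcal F$, which is false. So $\mathcal F'$ is non-canonical.

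It remains to choose $\mathcal D^+$ so that $|\mathcal F'|>|\mathcal F|$.

If $i\ne j$, name them so that at least as many members have their trace in $\mathcal D_i$ as in $\mathcal D_j$. Take $\mathcal D^+=\mathcal D_i$. Since $R>2$, the family grows.

If $i=j$, write $i=t+r-1$ with $2\le r\le s$. Then
$$\dim Q=t+2r-1,\qquad R=\frac{[k+s-2r+1]}{[s-r+1]}>q^{k-r}.$$
Let $\mathcal D^+$ consist of the members of $\mathcal D_i$ in some hyperplane of $Q$; no two of these are partners. The family grows if the proportion $|\mathcal D^+|/|\mathcal D_i|$ exceeds $1/R$.

If $r\le s/2$, averaging over all hyperplanes gives a proportion of at least
$$[r]/[t+2r-1]>q^{-t-r}\ge q^{r-k}>1/R.$$

If $r>s/2\ge a$, average over the hyperplanes of $Q$ containing the cover $V_{t+a}$. For $D\in\mathcal D_i$, the space $D+V_{t+a}$ has codimension at least $r-a$ in $Q$. So we obtain a proportion of at least
$$[r-a]/[2r-1-a]>q^{-r}.$$
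For $r\le s-1$ this exceeds $1/R$, because $k\ge2s-1>2r$. For $r=s$ we have $R=[t+1]\ge[s]$, and $[s][s-a]>[2s-1-a]$ because $s-a\ge2$. So the proportion again exceeds $1/R$.

In every case $|\mathcal F'|>|\mathcal F|$, a contradiction.

### 5.2. The case $t\le s-2$

We show that $|\mathcal F|<h$. We need a standard eigenvalue bound, whose proof we include.

**Lemma 7.** *If families of $c$-spaces and $d$-spaces of $\mathbb F_q^{c+d}$ are cross-intersecting and have densities $\alpha$ and $\beta$, then $\alpha\beta\le q^{-(c+d)}$.*

*Proof.* Assume $c\le d$ and use uniform probability measures. Let $M$ send functions on $c$-spaces to functions on $d$-spaces by averaging over complements. Its adjoint $M^*$ also averages over complements.

For a $j$-space $T$, let $f_T$ and $g_T$ be the indicators of the $c$-spaces and the $d$-spaces containing $T$. Then $Mf_T$ is $q^{-jd}$ times the indicator of meeting $T$ trivially. By Möbius inversion,
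$$Mf_T=(-1)^jq^{\binom j2-jd}g_T+(\text{a combination of the }g_{T'}\text{ with }T'\subsetneq T),$$
and similarly for $M^*g_T$.

So $M^*M$ preserves the filtration by the spaces $\langle f_T:\dim T\le j\rangle$, $0\le j\le c$, and acts on the $j$-th quotient as $q^{-j(c+d-j+1)}$. Hence $M$ has norm at most $q^{-(c+d)/2}$ on functions of mean zero. Applying this to the indicators of the two families gives $0\ge\alpha\beta-q^{-(c+d)/2}\sqrt{\alpha\beta}$. ∎

Partition $\mathcal A$ into four classes:

* $\mathcal A_0$, where $\lambda_1\le s$ and $\lambda_1'\le s$;
* $\mathcal P$, where $\lambda_1>s\ge\lambda'_1$;
* $\mathcal Q$, where $\lambda_1'>s\ge\lambda_1$;
* $\mathcal R$, where $\lambda_1>s$ and $\lambda_1'>s$.

Let $\square$ be the $(s+1)\times(s+1)$ square. Put
$$G=q^{s^2-1}\binom{k-2}{s-1}_q,\qquad \gamma_j=\prod_{i\ge j}(1-q^{-i}).$$
Note that $\gamma_1\ge\frac12\cdot\frac34\cdot\frac78\cdot\frac78>\frac27$.

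**The class $\mathcal Q$.** Let $J=\{t+1,\dots,k+s\}$, a set of size $2s$. The members of $\mathcal P$ inside $\square$ have the form $I_t\cup B\cup\{k+s+1\}$, with $B\subseteq J$ and $|B|=s-1$. The members of $\mathcal Q$ inside $\square$ have the form $I_{t-1}\cup B'$, with $B'\subseteq J$ and $|B'|=s+1$. In each case the weight is $q^{s+1}$ times the weight of $B$ or $B'$ in $J\cong I_{2s}$.

The sets $B$ and the sets $B'$ form two shifted cross-intersecting families. By Theorem A(2) and Lemma 7, one of them has weight at most $q^{-s}\binom{2s}{s-1}_q$. By duality we may assume it is the second.

A diagram of $\mathcal Q$ consists of a diagram of $\mathcal Q$ inside $\square$ and $t-1$ further rows, each of length at most $a\le s-2$. Since $\binom{k-3}{t-1}_q\le q^{1-t}\binom{k-2}{s-1}_q$ and $\binom{2s}{s-1}_q\le q^{s^2-1}/\gamma_1$, we get
$$w(\mathcal Q)\le q\binom{2s}{s-1}_q\binom{k-3}{t-1}_q<\tfrac72\,q^{2-t}\,G.\tag{4}$$

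**The classes $\mathcal A_0$ and $\mathcal P$.** By (2), $\mathcal H(V_t,V_{k+1})$ contains every Schubert cell whose diagram has at most $s$ rows and $\lambda'_{s+1}\le s-1$. Those with $\lambda'_{s+1}=s-1$ have total weight $[s+1]G$. The diagrams in $\mathcal A_0\cup\mathcal P$ have at most $s$ rows and $\lambda'_{s+1}\le b\le s-2$. Hence
$$w(\mathcal A_0)+w(\mathcal P)\le h-[s+1]G.\tag{5}$$

**The class $\mathcal R$.** Let $\lambda,\mu\in\mathcal R$. The diagram $\lambda\cap\square$ is a set $I_{t-1}\cup C$ with $C\subset\{t,\dots,k+s+1\}$. Replacing $C$ by its complement in this interval gives the diagram
$$\{(s+2-j,\ s+2-i):(i,j)\in\square\setminus\lambda\}.$$
The two sets share only $t-1$ elements, so this diagram is not in $\mathcal A$ and is not contained in $\mu$. Hence some $(i,j)\in\square$ satisfies $(i,j)\notin\lambda$ and $(s+2-j,s+2-i)\notin\mu$. Since $\lambda,\mu\in\mathcal R$, we have $2\le i,j\le s$.

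Delete the first row and first column of $\lambda$ and $\mu$, and view the results as types of $(k-1)$-spaces in $\mathbb F_q^{2k-2}$. They omit the cells $(i-1,j-1)$ and $(s+1-j,s+1-i)$ respectively. By (2) with $k-1$ in place of $k$, spaces of these types meet $V_{k-1-i+j}$ in dimensions at least $k+1-i$ and $t-1+j$. They therefore meet each other in dimension at least $t+1$.

By [FW], the reduced diagrams have total weight at most $\binom{k+s-3}{s-2}_q$. The possible deleted hooks have total weight $\sum_{x,y=s+1}^kq^{x+y-1}=q^{2s+1}[t]^2$. The product formula for Gaussian coefficients gives
$$\binom{k+s-3}{s-2}_q\Big/\binom{k-2}{s-1}_q\le q^{s(s-2)-t+1}\,\frac{1-q^{1-s}}{\gamma_t}.$$
With $\varepsilon=q^{-t}$, we obtain
$$w(\mathcal R)\le EG,\qquad\text{where } E=\frac{q^{t+3}}{(q-1)^2}\cdot\frac{(1-\varepsilon)^2(1-q^{1-s})}{\gamma_t}.\tag{6}$$

**Conclusion.** By (4), (5) and (6), it suffices to check that
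$$E+\tfrac72q^{2-t}\le[s+1]\qquad\text{for } s\ge\max\{4,t+2\}.$$
We have $\gamma_t\ge(1-\varepsilon)\big(1-\sum_{i>t}q^{-i}\big)\ge(1-\varepsilon)^2$, so $E\le q^{t+3}/(q-1)^2$.

* If $q\ge3$, the left side is at most $\frac34q^s+\frac72q<[s+1]$.
* If $q=2$ and $s\ge t+3$, it is at most $2^s+7<[s+1]$.
* If $q=2$ and $s=t+2$, then $t\ge2$ by (3), so $\varepsilon\le\frac14$. Now $1-2^{1-s}=1-\varepsilon/2$ and $\gamma_t\ge(1-\varepsilon)(1-\varepsilon/2)^2$. Hence
$$E\le\frac8\varepsilon\cdot\frac{1-\varepsilon}{1-\varepsilon/2}\le\frac8\varepsilon-4-2\varepsilon .$$
The left side is at most $8/\varepsilon-4+12\varepsilon\le8/\varepsilon-1=[s+1]$.

Thus $|\mathcal F|<h$, contradicting the maximum size of $\mathcal F$.

So no Schubert union is exceptional. By Proposition 6 no exceptional family exists, and Theorem C follows. ∎
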